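# Large deviations in relay networks: the full principle, with any number of hops and any fading law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jahnel, Keeler and Patterson proved Laplace-type bounds for monotone, semicontinuous, discretized functionals of the quality of service in dense two-hop networks of users with Lipschitz paths. We prove a full large deviation principle, with an explicit good rate function, for the empirical measure of the users marked by their quality-of-service trajectories. It holds for any number of hops and any law of the transmission powers. For arbitrary continuous mobility, we show that their formula is a true limit without any semicontinuity, and that it extends to all bounded uniformly continuous functionals. For Brownian mobility the full principle can fail. We also prove the downlink symmetry breaking that they observed in simulations, for small masses of frustrated users.

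## 1. Previous results and what is new

Hirsch, Jahnel, Keeler and Patterson [HJKP] consider a Poisson process of mobile users whose intensity $\lambda$ tends to infinity. Their main result, Theorem 1.1 of the arXiv version, concerns
$$\lambda^{-1}\log \mathbb E\exp(\lambda F(L_\lambda[\tau])).$$
Here $L_\lambda[\tau]$ is the empirical measure of the users, weighted by functions $\tau$ of their quality-of-service (QoS) trajectories. They assume that:

- routes have at most two hops, paths are uniformly Lipschitz, and all powers are equal;
- $\tau$ is decreasing, and $F$ is an increasing function of the masses of finitely many cells.

They obtain an entropic upper bound when $F,\tau$ are upper semicontinuous, and the lower bound when they are lower semicontinuous. A separate argument gives the limit for certain frustration probabilities (their Corollary 1.2).

Tóbiás [T] obtained analogous two-hop results for static users with random powers (fadings) bounded away from $0$ and $\infty$. To my knowledge, these are the strongest results for this model. The later large deviation principles (LDPs) in [HJP, HJ, KT] concern different models, with capacity-constrained relays or Gibbsian random routes.

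This paper proves the following.

- **Theorem A** gives the formula of [HJKP] as a limit, with no semicontinuity. It allows arbitrary continuous mobility, any bound on the number of hops or none, and an arbitrary law of the powers.
- **Theorem B** removes monotonicity and discretization, in the same generality.
- **Theorem C** is a full LDP for compactly supported mobility laws. It is new already in the model of [HJKP]. **Proposition D** shows that compactness cannot simply be dropped.
- **Theorem E** proves symmetry breaking, which [HJKP, §7.2] supports by simulations and heuristics.

The devices of rescaling a measure by a factor close to one and of sprinkling extra users come from [HJKP], where sprinkling is credited to Aizenman, Chayes, Chayes, Fröhlich and Russo. A linear cost for singular mass is familiar from [LS, N]. The form of the upper bound in Theorem B is the "extended LDP" of [BM].

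## 2. Model and results

We write $\mathcal M(\cdot)$ for the finite Borel measures with the weak topology, metrized by the bounded-Lipschitz distance $d_{BL}$. We write $\nu(f)=\int f\,d\nu$ and $|\nu|=\nu(1)$, and we use the convention $0\cdot\infty=0$.

### Users

Fix a compact metric space $(E,d_E)$, a point $o\in E$, and a continuous gain $\ell:E\times E\to(0,\infty)$. Put $\rho=\max\ell/\min\ell$. Fix $T\ge0$ and a hop bound $k\in\{1,2,\dots,\infty\}$.

Let $\mu$ be any nonzero finite measure on $\mathcal P=C([0,T],E)$, and let $\zeta$ be any probability measure on $(0,\infty)$. A user is a pair $u=(x,p)$ consisting of a path and a power. The users form a Poisson process on $\mathcal S=\mathcal P\times(0,\infty)$ with intensity $\lambda m$, where $m=\mu\otimes\zeta$. Their empirical measure is $L_\lambda=\lambda^{-1}\sum_u\delta_u$. Fadings in a compact subset of $(0,\infty)$ that depend on the position, or vary continuously in time, can be included in the state space $E$.

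We regard $p$ as a function on $\bar{\mathcal S}=\mathcal P\times(0,\infty]$, and use the metric
$$d((x,p),(y,p'))=\max\Big\{\sup_t d_E(x_t,y_t),\ \big|\log(1+1/p)-\log(1+1/p')\big|\Big\}.$$
Let $\Sigma=\operatorname{supp}m\subset\mathcal S$, and let $\bar\Sigma$ be its closure in $\bar{\mathcal S}$. Let $\mathcal M_c$ be the set of $\nu\in\mathcal M(\mathcal S)$ whose support is a compact subset of $\Sigma$. Then $L_\lambda\in\mathcal M_c$ almost surely. Put
$$h(\nu)=h(\nu|m)=\int(f\log f-f+1)\,dm\quad\text{if }\nu=fm,$$
and $h(\nu)=\infty$ if $\nu\not\ll m$. Finally, put
$$\theta=\sup\Big\{a\ge0:\int e^{ap}\,\zeta(dp)<\infty\Big\}.$$
Bounded powers have $\theta=\infty$, exponential powers have $0<\theta<\infty$, and log-normal powers have $\theta=0$.

### Quality of service

For $0\ne\pi\in\mathcal M(\mathcal P)$, define the interference and the signal-to-interference ratio by
$$I_\pi(t,\eta)=\int\ell(x_t,\eta)\,\pi(dx),\qquad \mathrm{SIR}_t((x,p),(y,p'))=\frac{p\,\ell(x_t,y_t)}{I_\pi(t,y_t)}.$$
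A *relay set* is a set $K\subset\bar{\mathcal S}$ whose paths are equicontinuous. A route from $u$ to $v$ is a finite chain $u=w_0,\dots,w_j=v$ with $1\le j\le k$ and $w_1,\dots,w_{j-1}\in K$. Its value at time $t$ is $\min_i \mathrm{SIR}_t(w_{i-1},w_i)$. Let $q^k_t(u,v)$ be the supremum of these values.

The base station is $\mathbf o=(o,1)$. For $u\in\mathcal S$ put
$$Q(u;\pi,K)=\big(q^k_t(u,\mathbf o),\,q^1_t(u,\mathbf o),\,q^k_t(\mathbf o,u),\,q^1_t(\mathbf o,u)\big)_{t\in[0,T]}.$$
These are the relayed and direct uplink and downlink qualities. The functions $t\mapsto\log(\ell(x_t,y_t)/I_\pi(t,y_t))$ that occur are equicontinuous. Hence $Q$ belongs to $\mathcal Q=C([0,T],[0,\infty)^4)$, which we equip with the supremum metric and the pointwise order.

Let $Z(\nu,\pi,K)\in\mathcal M(\mathcal S\times\mathcal Q)$ be the image of $\nu$ under $u\mapsto(u,Q(u;\pi,K))$. We take it to be $0$ whenever $\nu=0$. Define the power measure $\pi_\nu(dx)=\int p\,\nu(dx,dp)$. For $\nu\in\mathcal M_c$ write
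$$I_\nu=I_{\pi_\nu},\qquad Q(u;\nu)=Q(u;\pi_\nu,\operatorname{supp}\nu),\qquad Z(\nu)=Z(\nu,\pi_\nu,\operatorname{supp}\nu).$$
Our object of study is
$$Z_\lambda=Z(L_\lambda)=\frac1\lambda\sum_u\delta_{(u,\,Q(u;L_\lambda))}.$$

### Results

**Theorem A (monotone functionals).** Let $A_1,\dots,A_N\subset\mathcal P$ be Borel sets. Let $\tau_1,\dots,\tau_N:\mathcal Q\to[0,\infty)$ be bounded, Borel and decreasing. Let $F:[0,\infty)^N\to[-\infty,\infty)$ be Borel, increasing and bounded above. Put
$$\Psi_i(\nu)=\int_{A_i\times(0,\infty)}\tau_i(Q(u;\nu))\,\nu(du),\qquad G=F(\Psi_1,\dots,\Psi_N).$$
Then
$$\lim_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda G(L_\lambda)}=\sup_{\nu\in\mathcal M_c}\{G(\nu)-h(\nu)\}.$$

This contains Theorem 1.1 and Corollary 1.2 of [HJKP]. Take their window as $E$, with $k=2$, $\zeta=\delta_1$, and $\mu$ supported on their compact set of Lipschitz paths, extended to $t=T$. Their QoS is $g\circ Q$ for a continuous increasing function $g$. Indeed, $g$ commutes with maxima and minima, and the essential supremum of a continuous function is its maximum over the support. Absorb $g$ into the $\tau_i$, and let the $A_i$ run through their cells, once for each of the four modes.

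For $B\subset\mathcal M(\mathcal S\times\mathcal Q)$, let $B^\circ$ be its interior and $B^\varepsilon$ its $\varepsilon$-neighbourhood. Put
$$\mathcal J(B)=\inf\{h(\nu):\nu\in\mathcal M_c,\ Z(\nu)\in B\}.$$

**Theorem B (general functionals).** For every Borel set $B$,
$$-\mathcal J(B^\circ)\le\liminf_{\lambda\to\infty}\frac1\lambda\log\mathbb P(Z_\lambda\in B)\le\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbb P(Z_\lambda\in B)\le-\lim_{\varepsilon\downarrow0}\mathcal J(B^\varepsilon).$$
For every bounded uniformly continuous $\Phi:\mathcal M(\mathcal S\times\mathcal Q)\to\mathbb R$,
$$\lim_{\lambda\to\infty}\frac1\lambda\log\mathbb E\,e^{\lambda\Phi(Z_\lambda)}=\sup_{\nu\in\mathcal M_c}\{\Phi(Z(\nu))-h(\nu)\}.$$

A *scenario* consists of $\nu\in\mathcal M(\mathcal S)$ with $\nu(p)<\infty$, a measure $\sigma\in\mathcal M(\mathcal P)$, and a closed set $K\subset\bar{\mathcal S}$ such that
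$$\operatorname{supp}\nu\ \cup\ (\operatorname{supp}\sigma\times\{\infty\})\ \subset\ K\ \subset\ \bar\Sigma.$$

**Theorem C (full LDP).** Suppose that $\operatorname{supp}\mu$ is compact. Then $Z_\lambda$ satisfies the LDP at speed $\lambda$ with the good rate function
$$J(z)=\inf\big\{h(\nu)+\theta|\sigma|:\ (\nu,\sigma,K)\text{ is a scenario and }z=Z(\nu,\pi_\nu+\sigma,K)\big\},$$
with one addition: if $\theta=0$, then $J(\nu\otimes\delta_0)=h(\nu)$ for every $\nu\in\mathcal M(\mathcal S)$.

The variables $K$ and $\sigma$ record the effects of $o(\lambda)$ users who are invisible in the limit $\nu$. They provide extra relays, and they emit the extra power $\sigma$. When $\theta=0$ they can jam the whole network at no exponential cost.

In the model of [HJKP], $J(z)=h(\nu)$ if $z=Z(\nu,\pi_\nu,K)$ for some closed $K$ with $\operatorname{supp}\nu\subset K\subset\Sigma$. Otherwise $J(z)=\infty$.

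**Proposition D.** Let $E=[-1,1]^n$, $o=0$, $\ell(\xi,\eta)=e^{-|\xi-\eta|}$, $\zeta=\delta_1$, $k=2$ and $T>0$. Let $\mu$ be nonatomic with full support in $\mathcal P$, for example the law of reflected Brownian motion with a uniform starting point. Then $Z_\lambda$ does not satisfy an LDP at speed $\lambda$ with any rate function.

Theorem E is stated and proved in Section 7.

## 3. Preliminaries

We use five standard facts.

- **(F1)** Let $m'$ be a finite measure on a Polish space. The empirical measures $L_\lambda$ of Poisson processes with intensity $\lambda m'$ are exponentially tight and satisfy the LDP with the good rate function $h(\cdot|m')$. This is the Poisson form of Sanov's theorem; see [DZ, Theorem 6.2.10] and [L].
- **(F2)** On a separable metric space, weak convergence is uniform over any uniformly bounded family of functions that is equicontinuous at every point [R].
- **(F3)** If $Y_\lambda$ satisfies the large deviation upper bound with a good rate function $H$, and $f$ is upper semicontinuous and bounded above, then $\limsup\lambda^{-1}\log\mathbb Ee^{\lambda f(Y_\lambda)}\le\sup(f-H)$ [DZ, Lemma 4.3.6]. The value $-\infty$ is allowed for $f$, by truncation.
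- **(F4)** Finitely many Borel subsets of a Polish space are clopen in some finer Polish topology with the same Borel sets [K, Theorem 13.1].
- **(F5)** Every sequence of closed sets in a separable metric space has a subsequence $K_j$ with a closed Kuratowski limit $K$ [B, §5.2]. This means that $d(w,K_j)\to0$ for $w\in K$, and $\liminf d(w,K_j)>0$ for $w\notin K$.

The functions $x\mapsto\ell(x_t,\eta)$ are equicontinuous, so (F2) gives
$$\pi_j\to\pi\quad\Longrightarrow\quad\|I_{\pi_j}-I_\pi\|_\infty\to0.\tag{1}$$
A hop whose transmitter has power $p$ has SIR between $p/(\rho|\pi|)$ and $\rho p/|\pi|$. Considering the direct route, and the first hop of an arbitrary route, we get
$$\frac{1}{\rho|\pi|}(p,p,1,1)\le Q((x,p);\pi,K)\le\frac{\rho}{|\pi|}(p,p,1,1).\tag{2}$$
If $h(\nu)<\infty$, $\alpha>0$ and $C$ is Borel, then
$$h(\alpha\nu)=\alpha h(\nu)+|\nu|\alpha\log\alpha+(1-\alpha)|m|,\qquad \limsup_{\eta\downarrow0}h(\nu+\eta\, m|_C)\le h(\nu).\tag{3}$$
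The first statement is a computation. The second follows from convexity, since $h(\nu+m|_C)<\infty$.

**Lemma 1 (stability).** For all $R,\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that:

- $u,u'\in\mathcal S$ satisfy $d(u,u')\le\delta$ and $\min(p(u),p(u'))\le R$;
- $I_{\pi'}\ge\kappa I_\pi$, where $\kappa>0$;
- every $w\in K'$ with $p(w)\ge\rho^{-2}\min(p(u'),1)$ is within $\delta$ of a point of $K$.

Then $Q(u';\pi',K')\le\kappa^{-1}e^{\varepsilon}Q(u;\pi,K)$.

*Proof.* Since $Q(u';\pi',K')\le\kappa^{-1}Q(u';\pi,K')$, we may take $\pi'=\pi$ and $\kappa=1$. We may also take $R\ge1$, and $\delta$ so small that $p(u),p(u')\le2R$.

Put $R'=2R\rho^2$. The first hop of every route under consideration has SIR at most $2R\rho/|\pi|$. A hop with power at least $R'$ has SIR at least $2R\rho/|\pi|$. So replacing each power $p$ by $p\wedge R'$, with $\pi$ fixed, does not change the value of any route.

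A route for $u'$ through a relay of power below $\rho^{-2}\min(p(u'),1)$ is worse than the direct route, and can be ignored. In any other route, replace $u'$ by $u$ and each relay by a point of $K$ within distance $\delta$.

Let $\omega$ be a modulus of continuity of $\log\ell$. It is also one for every $\log I_\pi(t,\cdot)$. Moreover, $\log(p\wedge R')$ is $(1+R')$-Lipschitz for $d$. Thus the logarithm of each truncated SIR changes by at most $(1+R')\delta+2\omega(\delta)$. The same bound holds for the minimum along the route, whatever its length. Choose $\delta$ to make this bound at most $\varepsilon$. ∎

For sequences of relay sets, write $K_j\sim K_j'$ if, for every $a>0$,
$$\sup_{w\in K_j,\ p(w)\ge a}d(w,K_j')\to0\qquad\text{and}\qquad\sup_{w\in K'_j,\ p(w)\ge a}d(w,K_j)\to0,$$
where empty suprema are $0$. This holds in particular if the Hausdorff distance $d_H(K_j,K_j')$ tends to $0$.

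**Lemma 2 (continuity).** Suppose that $\nu_j\to\nu$, $\nu_j'\to\nu$, $\|I_{\pi_j}-I_{\pi_j'}\|_\infty\to0$, $\liminf|\pi_j|>0$ and $K_j\sim K_j'$. Then
$$d_{BL}\big(Z(\nu_j,\pi_j,K_j),Z(\nu_j',\pi_j',K_j')\big)\to0.$$

*Proof.* Let $Q_j=Q(\cdot;\pi_j,K_j)$ and $Q_j'=Q(\cdot;\pi_j',K_j')$. We have $I_{\pi_j'}/I_{\pi_j}\to1$ uniformly. By Lemma 1 and (2), the maps $Q_j,Q_j'$ are equicontinuous at every $u\in\mathcal S$, and $\|Q_j(u)-Q_j'(u)\|_\infty\to0$.

Apply (F2) to the functions $f(u,Q_j(u))$ and $f(u,Q_j'(u))$, with $f$ in the bounded-Lipschitz unit ball. It shows that replacing $\nu_j$ and $\nu_j'$ by $\nu$ changes the distance by $o(1)$. The remaining distance is at most $\nu(2\wedge\|Q_j-Q_j'\|_\infty)$, which tends to $0$ by dominated convergence. ∎

Let $\mathbb P^\nu$ be the law of the Poisson process with intensity $\lambda\nu$.

**Lemma 3 (change of measure).** If $h(\nu)<\infty$ and $\mathbb P^\nu(B_\lambda)\to1$, then $\liminf\lambda^{-1}\log\mathbb P(B_\lambda)\ge-h(\nu)$.

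*Proof.* Let $\nu=fm$. Then
$$\lambda^{-1}\log(d\mathbb P^\nu/d\mathbb P)=L_\lambda(\log f)-|\nu|+|m|.$$
Since $\log f\in L^1(\nu)$, this tends to $h(\nu)$ in $\mathbb P^\nu$-probability. So $\mathbb P(B_\lambda)\ge(1-o(1))e^{-\lambda(h(\nu)+\varepsilon)}$ for every $\varepsilon>0$. ∎

We also need to track the total power. Let
$$\mathcal Y=\{(\nu,s)\in\mathcal M(\mathcal S)\times[0,\infty]:s\ge\nu(p)\},$$
which is a closed set. Put $Y(\nu)=(\nu,\nu(p))$ and
$$H(\nu,s)=h(\nu)+\theta\,(s-\nu(p))\quad(s<\infty),\qquad H(\nu,\infty)=h(\nu)+\theta\cdot\infty.$$

**Lemma 4.** $H$ is a good rate function on $\mathcal Y$, and $Y(L_\lambda)$ satisfies the large deviation upper bound with rate $H$. This remains true for any finer Polish topology on $\mathcal P$ with the same Borel sets.

*Proof.* For $a\in\{0\}\cup(0,\theta)$ the measure $m_a=e^{ap}m$ is finite. Put
$$H_a(\nu,s)=h(\nu|m_a)+as-|m_a|+|m|.$$
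This function is lower semicontinuous, and for $s<\infty$ it equals $h(\nu)+a(s-\nu(p))$. So $H=\sup_aH_a$ is lower semicontinuous. It is good because $H\ge h$ and $[0,\infty]$ is compact.

Let $c<H(\nu,s)$. Choose $a$, a closed neighbourhood $U$ of $\nu$, and a real number $s'<s$ such that
$$\inf_Uh(\cdot|m_a)+as'-|m_a|+|m|>c.$$
By change of measure,
$$\mathbb P(L_\lambda\in U,\ L_\lambda(p)>s')\le e^{-\lambda(as'-|m_a|+|m|)}\,\mathbb P^{m_a}(L_\lambda\in U).$$
By (F1), this is at most $e^{-\lambda c}$ for large $\lambda$. Finite covers give the upper bound for compact sets, and exponential tightness extends it to closed sets. The argument applies to any Polish topology on $\mathcal P$ with the given Borel sets. ∎

## 4. The realization lemma

The next lemma is the main step. It replaces a configuration by a measure of finite entropy with nearly the same users, interference and relays, at no extra cost.

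**Lemma 5.** Let $0\ne L_j\in\mathcal M_c$ satisfy $Y(L_j)\to(\nu,s)$, where $H(\nu,s)<\infty$. Then there are $\nu_j\in\mathcal M_c$ with
$$\|\nu_j-\nu\|_{TV}\to0,\qquad \|I_{\nu_j}-I_{L_j}\|_\infty\to0,\qquad d_H(\operatorname{supp}\nu_j,\operatorname{supp}L_j)\to0,$$
and $\limsup h(\nu_j)\le H(\nu,s)$.

*Proof.* Fix $\varepsilon>0$. By a diagonal argument, it suffices to construct $\nu_j$ for all large $j$ with all four errors $O(\varepsilon)$, where the constants depend only on the model.

*Step 1: the bulk.* Choose $R>1/\varepsilon$ with $\zeta(\{R\})=0$ and $(m+\nu)(p>R)<\varepsilon$. If $\theta>0$, then $\nu(p)\le s<\infty$, and we also require $\nu(p1_{\{p>R\}})<\varepsilon$.

By tightness there is a compact set $C\subset\Sigma\cap\{p\le R\}$ with
$$(m+\nu)(C^c)<\varepsilon,\qquad \nu(p1_{\{p\le R\}\setminus C})<\varepsilon.$$
Put $\nu'=\nu|_C$. Then $\|\nu'-\nu\|_{TV}\le\varepsilon$ and $h(\nu')\le h(\nu)+\varepsilon$. The set $\operatorname{supp}\nu'$ is a compact subset of $\operatorname{supp}\nu$. By weak convergence, it lies within $\varepsilon$ of $\operatorname{supp}L_j$ for large $j$.

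Write $\pi_{L_j}=\beta_j+\sigma_j$, where $\beta_j$ comes from $\{p\le R\}$ and $\sigma_j$ from $\{p>R\}$. Since $\nu\ll m$, we have $\nu(p=R)=0$, so $\beta_j$ converges to the power measure of $\nu|_{\{p\le R\}}$. By (1), for large $j$,
$$\|I_{\beta_j}-I_{\nu'}\|_\infty\le\varepsilon\max\ell.$$
If $\theta>0$, then also $|\sigma_j|\le s-\nu(p)+\varepsilon$ for large $j$. Fix such a large $j$. All further choices may depend on it.

*Step 2: the loud users.* If $\theta=\infty$, then $s=\nu(p)$, so $|\sigma_j|\le\varepsilon$. In this case, and also if $\sigma_j=0$, put $\gamma=0$.

Otherwise we first smooth $\sigma_j$. Partition the compact set $\operatorname{supp}\sigma_j\subset\operatorname{supp}\mu$ into finitely many Borel pieces of diameter at most $\delta\le\varepsilon$. For each piece, choose a compact set of positive $\mu$-measure within $\delta$ of one of its points. Spread the $\sigma_j$-mass of the piece over this set, proportionally to $\mu$.

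The resulting measure $\sigma'$ has mass $|\sigma_j|$, compact support and a bounded $\mu$-density. For small $\delta$ it satisfies $\|I_{\sigma'}-I_{\sigma_j}\|_\infty\le\varepsilon$.

Choose $a>\theta$ with $(a-\theta)|\sigma_j|\le\varepsilon$. There are arbitrarily large $r$ with $\zeta([r,r+1])\ge e^{-ar}$, since otherwise $\int e^{a'p}d\zeta<\infty$ for all $a'<a$. For such an $r>R$ put
$$\gamma=\frac{\sigma'\otimes\zeta|_{[r,r+1]}}{\int_{[r,r+1]}p\,\zeta(dp)}\in\mathcal M_c.$$
Then $\pi_\gamma=\sigma'$. For $r$ large enough, $|\gamma|\le|\sigma_j|/r\le\varepsilon$ and $d\gamma/dm\le e^{ar}$. The supports of $\nu'$ and $\gamma$ are disjoint, so
$$h(\nu'+\gamma)-h(\nu')=\int\Big(\log\frac{d\gamma}{dm}-1\Big)d\gamma\le ar|\gamma|\le\theta|\sigma_j|+\varepsilon.$$

Each $x\in\operatorname{supp}\sigma_j$ is the path of a point of $\operatorname{supp}L_j$ with power at least $R$. Any two powers in $[R,\infty]$ are at distance at most $1/R$. Hence $\operatorname{supp}\gamma$ lies within $\varepsilon$ of $\operatorname{supp}L_j$.

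In every case, $\nu'+\gamma$ meets the requirements on total variation, interference and entropy up to $O(\varepsilon)$. Its support lies within $\varepsilon$ of $\operatorname{supp}L_j$.

*Step 3: the relays.* Take a finite $\varepsilon$-net of $\operatorname{supp}L_j\subset\Sigma$. In the $\varepsilon$-ball about each net point, choose a compact subset of $\Sigma$ of positive $m$-measure. Let $C'$ be the union of these sets, and put
$$\nu_j=\nu'+\gamma+\eta\,m|_{C'}.$$
For every $\eta>0$ we have $d_H(\operatorname{supp}\nu_j,\operatorname{supp}L_j)\le2\varepsilon$. For small $\eta$ the other three errors increase by at most $\varepsilon$, using (3) for the entropy. ∎

**Corollary 6.** Let $L_j\in\mathcal M_c$ satisfy $Y(L_j)\to(\nu,s)$, where $H(\nu,s)<\infty$. Then there are $\nu_j\in\mathcal M_c$ with
$$d_{BL}(Z(\nu_j),Z(L_j))\to0,\qquad\limsup h(\nu_j)\le H(\nu,s).$$

*Proof.* If $\nu=0$, take $\nu_j=0$. Otherwise $s>0$, and Lemmas 5 and 2 apply. ∎

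## 5. Proof of Theorem A

Let $V=\sup_{\mathcal M_c}(G-h)$. After rescaling, we may assume $\tau_i\le1$. Removing a $\mu$-null set from $A_i$ changes neither side of the formula, so we may assume $A_i\subset\operatorname{supp}(\mu|_{A_i})$. We identify $A_i$ with $A_i\times(0,\infty)$.

### Lower bound

The measure $\nu=0$ is covered by $\mathbb P(L_\lambda=0)=e^{-\lambda h(0)}$. Let $0\neq\nu\in\mathcal M_c$ have finite entropy, and let $\alpha>1$.

Under $\mathbb P^{\alpha\nu}$ we have $\operatorname{supp}L_\lambda\subset\operatorname{supp}\nu$. By the law of large numbers and (1), $I_{L_\lambda}\ge I_\nu$ with probability tending to one. On this event $Q(\cdot;L_\lambda)\le Q(\cdot;\nu)$, so
$$\Psi_i(L_\lambda)\ge L_\lambda\big(1_{A_i}\tau_i(Q(\cdot;\nu))\big).$$
The right side is nonnegative and tends to $\alpha\Psi_i(\nu)$ in probability. Hence $G(L_\lambda)\ge G(\nu)$ with probability tending to one. Lemma 3 gives the lower bound $G(\nu)-h(\alpha\nu)$. Let $\alpha\downarrow1$.

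### Upper bound

Refine the topology of $\mathcal P$ by (F4) so that the $A_i$ are clopen. We use this topology only for weak convergence. Supports, the metric $d$ and the class $\mathcal M_c$ keep their meaning.

Consider the function on $\mathcal Y$ that equals $G(L)$ at $Y(L)$ for $L\in\mathcal M_c$, and $-\infty$ elsewhere. Apply Lemma 4 and (F3) to its upper semicontinuous envelope. It then suffices to prove the following.

**Claim.** If $L_j\in\mathcal M_c$, $Y(L_j)\to(\nu,s)$ in the finer topology, and $H(\nu,s)<\infty$, then
$$\limsup_j G(L_j)\le V+H(\nu,s).$$

*Reductions.* The claim is trivial along a subsequence with $L_j=0$, so assume $L_j\ne0$.

Suppose $s=0$. Then $\nu=0$ and $H(\nu,s)=|m|$. Choose a compact $C\subset\Sigma$ with $m(C)>0$. By (2), $Q(\cdot;L_j+m|_C)\le Q(\cdot;L_j)$ for large $j$, so $G(L_j+m|_C)\ge G(L_j)$. The limit of $Y(L_j+m|_C)$ has positive total power and cost $h(m|_C)\le|m|$. We may therefore assume $s>0$.

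Pass to a subsequence along which $G(L_j)$ tends to its upper limit, each $\Psi_i(L_j)$ tends to some $a_i$, and the set $\mathcal I=\{i:\Psi_i(L_j)>0\}$ is constant. We construct measures whose $\Psi_i$ strictly exceeds $a_i$ for all $i\in\mathcal I$.

*Construction.* For $i\in\mathcal I$, choose $u_{ij}=(x_{ij},p_{ij})\in A_i\cap\operatorname{supp}L_j$ with $\tau_i(Q(u_{ij};L_j))>0$. Fix $p_*\in\operatorname{supp}\zeta$ and put $v_{ij}=(x_{ij},p_{ij}\wedge p_*)$.

At fixed interference, lowering the power of a source or a relay improves no route. Thus $\tau_i(Q(v_{ij};L_j))>0$. For the same reason, the set $K_j=\operatorname{supp}L_j\cup\{v_{ij}:i\in\mathcal I\}$ satisfies
$$Q(\cdot;\pi_{L_j},K_j)=Q(\cdot;L_j).$$

Since $v_{ij}\in\operatorname{supp}(m|_{A_i})$, there is a compact set $C_{ij}\subset A_i\cap\Sigma$ of positive $m$-measure within $1/j$ of $v_{ij}$. Fix $\alpha>1$, take $\nu_j$ from Lemma 5, and put
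$$\tilde\nu_j=\alpha\nu_j+\eta_j\,m|_{\bigcup_{i\in\mathcal I}C_{ij}}.$$
By (3), we can choose $\eta_j>0$ so that
$$\limsup_jh(\tilde\nu_j)\le\alpha H(\nu,s)+|\nu|\alpha\log\alpha.\tag{4}$$

Since $s>0$, we have $I_{\tilde\nu_j}\ge\sqrt\alpha\,I_{L_j}$ for large $j$. Also, $\operatorname{supp}\tilde\nu_j$ lies within $o(1)$ of $K_j$. So by Lemma 1, for each $R$ there is $\delta>0$ such that, for all large $j$,
$$Q(v;\tilde\nu_j)\le Q(u;L_j)\qquad\text{whenever }p(u)\le R\text{ and }d(u,v)\le\delta.\tag{5}$$

*Comparison of masses.* Take $R=p_*$ and $u=v_{ij}$ in (5). For large $j$, the function $\tau_i(Q(\cdot;\tilde\nu_j))$ is then positive on $C_{ij}$. Hence
$$\Psi_i(\tilde\nu_j)>0\qquad(i\in\mathcal I).\tag{6}$$

Now fix $i$ and an arbitrary $R$, with $\delta$ as in (5). Define
$$\varphi_j(v)=\sup_{u:\,p(u)\le R}\big(\tau_i(Q(u;L_j))-d(u,v)/\delta\big)^+.$$
These functions are $1/\delta$-Lipschitz with values in $[0,1]$. By (5), for large $j$,
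$$1_{\{p\le R\}}\,\tau_i(Q(\cdot;L_j))\le\varphi_j\le\tau_i(Q(\cdot;\tilde\nu_j)).$$
The functions $1_{A_i}\varphi_j$ are equicontinuous in the finer topology. So (F2) and $\|\nu_j-\nu\|_{TV}\to0$ give $(L_j-\nu_j)(1_{A_i}\varphi_j)\to0$. Therefore
$$\liminf_j\Psi_i(\tilde\nu_j)\ge\alpha\liminf_jL_j(1_{A_i}\varphi_j)\ge\alpha\big(a_i-\nu(p\ge R)\big).$$
Letting $R\to\infty$ gives $\liminf_j\Psi_i(\tilde\nu_j)\ge\alpha a_i$. Together with (6), this shows that $\Psi_i(\tilde\nu_j)>a_i$ for all $i\in\mathcal I$ and all large $j$.

*Conclusion.* Fix such a $j$. Then $\Psi_i(\tilde\nu_j)\ge\Psi_i(L_{j'})$ for all $i\le N$ and all large $j'$. Hence
$$\lim_{j'}G(L_{j'})\le G(\tilde\nu_j)\le V+h(\tilde\nu_j).$$
Use (4) and let $\alpha\downarrow1$. This proves the claim and the theorem. ∎

## 6. Proofs of Theorems B and C and Proposition D

### Proof of Theorem B

*Lower bound.* Let $\nu\in\mathcal M_c$ have finite entropy, with $Z(\nu)\in B^\circ$. We may assume $\nu\neq0$, as before. Realize $\mathbb P^\nu$ for all $\lambda$ by one Poisson counting process and one i.i.d. sequence with law $\nu/|\nu|$. Almost surely,
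$$L_\lambda\to\nu,\qquad\pi_{L_\lambda}\to\pi_\nu,\qquad d_H(\operatorname{supp}L_\lambda,\operatorname{supp}\nu)\to0,$$
because $\operatorname{supp}\nu$ is compact. By (1) and Lemma 2, $Z_\lambda\to Z(\nu)$. Now apply Lemma 3.

*Upper bound.* Let $D$ be the closure of $\{Y(L):L\in\mathcal M_c,\ Z(L)\in B\}$. Lemma 4 gives the upper bound $-\inf_DH$. By Corollary 6, $\mathcal J(B^\varepsilon)\le H(y)$ for all $y\in D$ and $\varepsilon>0$.

*Laplace formula.* Let $V$ be its right side. The lower bound follows by using the open sets $\{\Phi>\Phi(Z(\nu))-\varepsilon\}$.

For the upper bound, uniform continuity gives $\delta>0$ with $\{\Phi\ge c\}^\delta\subset\{\Phi\ge c-\varepsilon\}$ for all $c$. Thus
$$c+\limsup\lambda^{-1}\log\mathbb P(\Phi(Z_\lambda)\ge c)\le V+\varepsilon.$$
Summing over a finite $\varepsilon$-grid of values $c$ gives the upper bound $V+2\varepsilon$. ∎

### Proof of Theorem C

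We prove two statements.

- **(a)** If $J(z)<c$, there are $\nu_j\in\mathcal M_c$ with $Z(\nu_j)\to z$ and $\limsup h(\nu_j)\le c$.
- **(b)** If $\nu_j\in\mathcal M_c$ and $\limsup h(\nu_j)\le c<\infty$, then a subsequence of $Z(\nu_j)$ converges to some $z$ with $J(z)\le c$.

These suffice. By (a), $\mathcal J(O)\le\inf_OJ$ for open $O$. By (b), $\lim_{\varepsilon\downarrow0}\mathcal J(B^\varepsilon)\ge\inf_BJ$ for closed $B$. So Theorem B gives both bounds of the LDP. If $J(z_j)\le c$, then (a) provides $\nu_j$ with $d_{BL}(Z(\nu_j),z_j)\le1/j$ and $h(\nu_j)\le c+1/j$. Applying (b) shows that $\{J\le c\}$ is compact.

We use two observations. First, $\bar\Sigma\cap\{p\ge a\}$ is compact for each $a>0$. Second, (2) and tightness give
$$L_j\in\mathcal M_c,\quad Y(L_j)\to(\nu,\infty)\quad\Longrightarrow\quad Z(L_j)\to\nu\otimes\delta_0.\tag{7}$$

*Proof of (a).* For $z=0$ take $\nu_j=0$. Suppose that $z\ne0$ comes from a scenario $(\nu,\sigma,K)$ of cost less than $c$. If $\sigma\ne0$, then $\zeta$ has unbounded support, and we choose $r_j\in\operatorname{supp}\zeta$ tending to infinity. Choose a finite set $N_j\subset\Sigma$ within Hausdorff distance $1/j$ of $K\cap\{p\ge1/j\}$. Put
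$$L_j=\nu|_{\{1/j\le p\le j\}}+r_j^{-1}\sigma\otimes\delta_{r_j}+\eta_j\sum_{w\in N_j}\delta_w.$$
The middle term is omitted if $\sigma=0$. Take $\eta_j>0$ so small that the mass and the total power of the last term tend to $0$.

Then $L_j\in\mathcal M_c$, $L_j\to\nu$, $\pi_{L_j}\to\pi_\nu+\sigma$ and $\operatorname{supp}L_j\sim K$. By Lemma 2, $Z(L_j)\to z$. Since $H(\nu,\nu(p)+|\sigma|)=h(\nu)+\theta|\sigma|$, Corollary 6 gives the required sequence.

If $\theta=0$ and $z=\nu\otimes\delta_0$, then $\zeta$ again has unbounded support. Use
$$L_j=\nu|_{\{1/j\le p\le j\}}+r_j^{-1/2}\mu\otimes\delta_{r_j},$$
and apply (7) and Corollary 6.

*Proof of (b).* We have $H(Y(\nu_j))=h(\nu_j)$. By Lemma 4, along a subsequence $Y(\nu_j)\to(\nu,s)$ with $H(\nu,s)\le c$. If $\nu=0$, then $Z(\nu_j)\to0$ and $J(0)=h(0)\le c$. If $s=\infty$, then $\theta=0$ and (7) applies.

Now let $\nu\ne0$ and $s<\infty$. By compactness of $\operatorname{supp}\mu$ and (F5), along a further subsequence $\pi_{\nu_j}\to\pi$, and $K_j=\operatorname{supp}\nu_j$ has a Kuratowski limit $K\subset\bar\Sigma$. Weak convergence gives $\operatorname{supp}\nu\subset K$. Compactness of the sets $\bar\Sigma\cap\{p\ge a\}$ gives $K_j\sim K$.

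For nonnegative $f\in C_b(\mathcal P)$ we have $\pi(f)=\lim\nu_j(fp)\ge\nu(fp)$. So $\sigma=\pi-\pi_\nu$ is a nonnegative measure of mass $s-\nu(p)$.

Suppose $(x,\infty)\notin K$. Then some open neighbourhood $U\times(R,\infty]$ of this point misses $K_j$ for all large $j$. For nonnegative $f\in C_b(\mathcal P)$ vanishing outside $U$,
$$\pi(f)=\lim_j\nu_j\big(f\cdot(p\wedge R)\big)=\nu\big(f\cdot(p\wedge R)\big)\le\pi_\nu(f).$$
Hence $x\notin\operatorname{supp}\sigma$.

Thus $(\nu,\sigma,K)$ is a scenario of cost $H(\nu,s)\le c$. By Lemma 2, $Z(\nu_j)\to Z(\nu,\pi,K)$. ∎

### Proof of Proposition D

Identify users with their paths, and let $\xi=(1,0,\dots,0)$. Let $\nu$ be the normalized restriction of $\mu$ to a compact set of positive measure within a small distance $\delta$ of the constant path $\xi$. Then $h(\nu)<\infty$. Choose paths $y^j$ with $y^j_0=\xi$ and $y^j_{T/j}=\xi/2$, and put
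$$z_j=Z(\nu,\pi_\nu,\operatorname{supp}\nu\cup\{y^j\}).$$

We have $I_\nu(t,\eta)=e^{-|\xi-\eta|+O(\delta)}$. Under $z_j$, the relayed downlink quality at time $0$ is at most $e^{-1+O(\delta)}$, because of the first hop. At time $T/j$ it is at least $e^{-1/2-O(\delta)}$, using the relay $y^j$. Fix $\delta$ so small that these bounds are separated. By Arzelà–Ascoli, no subsequence of $(z_j)$ is tight, so none converges.

By Lemma 2, $z_j=\lim_{\eta\downarrow0}Z(\nu+\eta\delta_{y^j})$. By Corollary 6, $\mathcal J(O)\le h(\nu)$ for every neighbourhood $O$ of $z_j$. Theorem B and inner regularity now give $\lambda_j\to\infty$ and compact sets $B_j$ such that
$$\mathbb P(Z_{\lambda_j}\in B_j)\ge e^{-\lambda_j(h(\nu)+1)}.\tag{8}$$
We may take $B_j$ to lie within $1/j$ of $z_j$ and to consist of nonzero finitely supported measures. The set $B=\bigcup_jB_j$ is closed, because $(z_j)$ has no convergent subsequence.

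Suppose an LDP holds with rate function $J'$. Compare its lower bound with the upper bound of (F1) for the first marginal. This gives $J'(z)\ge h(\nu_z)$, where $\nu_z$ is the first marginal of $z$. Since $\mu$ is nonatomic, $J'=\infty$ on $B$. The upper bound for $B$ then contradicts (8). ∎

## 7. Symmetry breaking

Consider static users, with $T=0$ and $\zeta=\delta_1$. Let $E$ be the closed ball of radius $r$ about $o=0$ in $\mathbb R^n$, where $n\ge2$, and let $\mu$ be Lebesgue measure on $E$. Let the gain be $\ell(|\xi-\eta|)$, with $\ell$ positive, continuous and nonincreasing.

Put $w_x(y)=\ell(|x-y|)/\ell(|x|)$. The direct downlink quality at $x$ is $1/\nu(w_x)$. Its typical minimum over the cell is $c_*=1/\max_x\mu(w_x)$. The frustration event is
$$\mathcal E_{b}=\big\{\nu:\ \nu(\{x:\nu(w_x)>1/c\})>b\big\}.$$
Let $\mathrm{Rad}$ be the closed set of rotation-invariant measures.

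**Theorem E.** Suppose $\ell(0)>2^n\ell(r)$ and $0<c<c_*$. There are $b_0,\varepsilon,\kappa>0$ such that, for all $b\in[0,b_0]$,
$$\inf\{h(\nu):\nu\in\overline{\mathcal E_b},\ d_{BL}(\nu,\mathrm{Rad})\le\varepsilon\}\ \ge\ \kappa+\inf_{\mathcal E_b}h,$$
where the right side is finite. Moreover,
$$\limsup_{\lambda\to\infty}\frac1\lambda\log\mathbb P\big(d_{BL}(L_\lambda,\mathrm{Rad})\le\varepsilon\ \big|\ L_\lambda\in\mathcal E_b\big)\le-\kappa.$$

Thus no limit point of a minimizing sequence is rotation invariant, and the rotations of one such point give a continuum of others. The hypothesis holds for the geometry simulated in [HJKP, §7.2], where $n=2$, $r=5$ and $\ell(t)=\min(1,t^{-4})$. We do not compute $b_0$, so we make no claim about the particular numerical thresholds used there.

*Proof.* Let $D_x=\{\nu:\nu(w_x)\ge1/c\}$ and $D=\bigcup_{x\in E}D_x$. By (1), $\nu\mapsto\max_x\nu(w_x)$ is continuous. So $D$ is closed, and it contains $\overline{\mathcal E_b}$ for every $b\ge0$.

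*Minimizers on $D$.* Put $\Lambda_x(\beta)=\mu(e^{\beta w_x}-1)$. Since $\mu(w_x)<1/c$, there is a unique $\beta_x>0$ with $\Lambda_x'(\beta_x)=1/c$. Put $\nu_x=e^{\beta_xw_x}\mu$. The identity
$$h(\nu)=h(\nu|\nu_x)+\beta_x\nu(w_x)-\Lambda_x(\beta_x)$$
shows that $\nu_x$ is the unique minimizer of $h$ on $D_x$, and that
$$h(\nu_x)=\max_{\beta>0}\{\beta/c-\Lambda_x(\beta)\}.$$
The minimum $h_*$ of $h$ on $D$ is attained, so every minimizer is one of the $\nu_x$.

*The centre is not optimal.* Let $|z|=r$. For $t\le r$, the set $\{y\in E:|y-z|\le t\}$ contains a ball of radius $t/2$. By the layer-cake formula, every nonincreasing $\psi\ge0$ therefore satisfies
$$\int_E\psi(|y-z|)\,dy\ge2^{-n}\int_E\psi(|y|)\,dy.$$
Put $a=\ell(0)/\ell(r)>2^n$, and take $\psi(t)=e^{\beta\ell(t)/\ell(0)}-1$. Since $e^{av}-1\ge a(e^v-1)$ for $v\ge0$, we obtain
$$\Lambda_z(\beta)\ge a2^{-n}\Lambda_0(\beta)>\Lambda_0(\beta)\qquad(\beta>0).$$
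Hence $h(\nu_z)<h(\nu_0)$.

*No other $\nu_x$ is invariant.* Let $x\ne0$, and suppose $\nu_x\in\mathrm{Rad}$. Then $w_x$ is radial. Comparing its values at $\pm tx/|x|$ gives $\ell(t-|x|)=\ell(t+|x|)$ for $|x|\le t\le r$. By monotonicity, $\ell$ is constant on each interval $[t-|x|,t+|x|]$. These overlapping intervals cover $[0,r]$, which contradicts $\ell(0)>\ell(r)$.

So no minimizer on $D$ lies in $\mathrm{Rad}$. Since $h$ has compact level sets, there are $\varepsilon,\kappa>0$ with
$$\inf\{h(\nu):\nu\in D,\ d_{BL}(\nu,\mathrm{Rad})\le\varepsilon\}\ge h_*+2\kappa.\tag{9}$$

*Small $b$.* Take a minimizer $\nu_x$, and choose $\alpha>1$ with $h(\alpha\nu_x)\le h_*+\kappa$. The relatively open set $\{y:\alpha\nu_x(w_y)>1/c\}$ contains $x$, so it has positive $\alpha\nu_x$-mass. Let $b_0$ be half of this mass.

For $b\le b_0$ we have $\alpha\nu_x\in\mathcal E_b$, so $\inf_{\mathcal E_b}h\le h_*+\kappa$. With (9), this proves the first assertion. For the second, bound the numerator of the conditional probability by (F1) and (9), and evaluate the denominator by Theorem A. ∎
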